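# A short proof of global weak solvability for a chemotaxis–Stokes system with logistic growth and prescribed boundary signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black and Wu proved that the chemotaxis–Stokes system with logistic growth and a Dirichlet condition for the signal has global weak solutions in dimensions two and three. We give a short proof by energy methods. The cell equation is tested with a version of $\log n-c$, so no estimate on second derivatives of the signal is needed. The approximation changes one term and keeps the density bounded, so no classical solution theory is needed. The proof allows rougher data and also covers mixed boundary conditions.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded domain with smooth boundary. Let $\kappa\ge0$, $\mu>0$ and $f(s)=\kappa s-\mu s^2$. We consider

$$
\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(n\nabla c)+f(n),\\
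c_t+u\cdot\nabla c&=\Delta c-nc,\\
u_t&=\Delta u+\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0
\end{aligned}
$$

in $\Omega\times(0,\infty)$, with initial data $(n_0,c_0,u_0)$ and boundary conditions

$$
(\nabla n-n\nabla c)\cdot\nu=0,\qquad c=c_*,\qquad u=0\qquad\text{on }\partial\Omega.
$$

Put $X=H_0^1(\Omega)$ and $V=\{v\in H^1_0(\Omega)^N:\nabla\cdot v=0\}$.

**Theorem.** *Let $\phi\in W^{1,\infty}(\Omega)$ and $c_*\in H^1(\Omega)$. Suppose that*

$$
0\le n_0\in L^\infty(\Omega),\qquad 0\le c_0\in L^\infty(\Omega),\qquad c_0-c_*\in X,\qquad u_0\in V.
$$

*Then there are functions $n,c,u$ on $\Omega\times(0,\infty)$, with $n\ge0$ and $0\le c\le\|c_0\|_{L^\infty}$, such that for every $T>0$*

$$
n\in L^2(\Omega\times(0,T))\cap L^1(0,T;W^{1,1}(\Omega)),\qquad c-c_*\in L^2(0,T;X),\qquad u\in L^2(0,T;V).
$$

*With double integrals taken over $\Omega\times(0,\infty)$, they satisfy*

$$
\begin{aligned}
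-\iint n\varphi_t-\int_\Omega n_0\varphi(0)&=-\iint(\nabla n-n\nabla c-nu)\cdot\nabla\varphi+\iint f(n)\varphi,\\
-\iint c\zeta_t-\int_\Omega c_0\zeta(0)&=-\iint(\nabla c-cu)\cdot\nabla\zeta-\iint nc\zeta,\\
-\iint u\cdot\psi_t-\int_\Omega u_0\cdot\psi(0)&=-\iint\nabla u:\nabla\psi+\iint n\nabla\phi\cdot\psi
\end{aligned}
\tag{1}
$$

*for all $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$, $\zeta\in C_c^1([0,\infty);X)$ and $\psi\in C_c^1([0,\infty);V)$.*

This contains the theorem of Black and Wu [1, Theorem 1.1]. They assume $\phi\in W^{2,\infty}(\Omega)$ and $c_*\in C^2(\overline\Omega)$, and take

- $n_0\in C(\overline\Omega)$ nonnegative and nontrivial;
- $c_0\in W^{1,q}(\Omega)$ positive, with $q>N$ and $c_0=c_*$ on $\partial\Omega$;
- $u_0\in D(A^\varrho)$, where $A$ is the Stokes operator and $N/4<\varrho<1$.

These assumptions imply ours, because $W^{1,q}\subset H^1\cap L^\infty$ and $D(A^\varrho)\subset D(A^{1/2})=V$. The products $nc$, $n\nabla c$, $nu$ and $cu$ are integrable on bounded time intervals by Cauchy–Schwarz. So our solution is a global weak solution in the sense of [1, Definition 2.1].

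### Previous work

For chemotaxis–fluid systems with logistic growth, global weak solutions were constructed by Lankeit [3] under a Neumann condition for $c$, and by Braukhoff [4] under a Robin condition. For the Dirichlet condition without growth, Wang, Winkler and Xiang [5] obtained generalized solutions. The Dirichlet problem with growth was solved in [1]. The sequel [2] concerns the Navier–Stokes variant and eventual smoothness, which we do not address. The recent existence and regularity results [7, 8, 9] concern the whole space or homogeneous Neumann conditions, and do not contain the theorem above.

I know of no earlier proof of this theorem simpler than that of [1], and I compare with that proof; I have not had access to the text of [2]. The central step of [1] is to bound $c$ in $L^2(0,T;H^2)$, deduce $\nabla c\in L^4$ by interpolation, and insert this in an estimate for $\int n\log n$. The same $H^2$-to-$L^4$ step is used for a related Dirichlet problem in [6].

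### What is new

The contribution is the proof. The main difficulty is to pass to the limit in $n^2$, which the mass balance bounds only in $L^1$. For a smooth positive solution, testing the first equation with $\log n-c$ gives

$$
\frac d{dt}\int_\Omega(n\log n-n-nc)+\int_\Omega n|\nabla(\log n-c)|^2
=\int_\Omega f(n)(\log n-c)-\int_\Omega n\,(c_t+u\cdot\nabla c).
$$

There is no boundary term, whatever the boundary condition for $c$, because the total cell flux vanishes on $\partial\Omega$. Thus $L^2$ bounds for $n$ and for $c_t+u\cdot\nabla c$ already control $\iint n^2\log n$. The first bound is the mass balance. The second comes from testing the signal equation with $c_t$. We carry this out rigorously for an approximation that preserves this structure.

| Step | Proof in [1] | This proof |
|---|---|---|
| Regularization | Boundary cut-off, saturated flux, saturated consumption | $n\nabla c$ becomes $n(1-n/k)\nabla c$ |
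| Approximate solutions | Contraction using three semigroups, then classical regularity theory | Schauder's fixed point theorem in $L^2$ |
| Their global existence | Blow-up criterion, $L^6$ and $W^{1,q}$ estimates, Moser iteration | No separate step, since $0\le n\le k$ |
| Bound for $n^2\log n$ | $H^2$ estimate for $c$, Gagliardo–Nirenberg inequalities, entropy | Testing with $c_t$, and the identity above |
| Compactness | For each of $n$, $c$, $u$ | For $n$ only |

Several ingredients are known. The functional $\int(n\log n-nc)$ is part of the classical Keller–Segel free energy [10, 11]. The volume-filling flux is due to Hillen and Painter [12]. Schauder's theorem on an order interval is used for such fluxes in, for example, [13]. Deducing strong $L^2$ convergence from a bound on $n^2\log n$ follows [1, 3]. No result of these papers is used below.

## 2. Notation and standard tools

Fix $T>0$, and let $Q=\Omega\times(0,T)$ and $M=\|c_0\|_{L^\infty}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_Q$ for the norm of $L^2(Q)$. Constants $C$ depend only on $T$ and the data. Let $\pi_a(s)=\min\{\max\{s,0\},a\}$ be the projection of $\mathbb R$ onto $[0,a]$.

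Transport terms are handled by the identity

$$
\int_\Omega v\cdot\nabla w=0\qquad\text{for }v\in V\cap L^\infty(\Omega)^N,\ w\in W^{1,1}(\Omega).\tag{2}
$$

We use four standard results.

**(A) The heat equation** [14, Chapter XVIII]. Let

$$
W=L^2(0,T;H^1)\cap H^1(0,T;(H^1)')\subset C([0,T];L^2).
$$

For $y_0\in L^2(\Omega)$, $F\in L^2(Q)^N$ and $g\in L^2(Q)$, there is a unique $y\in W$ with $y(0)=y_0$ and

$$
\langle y_t,\varphi\rangle+(\nabla y,\nabla\varphi)=(F,\nabla\varphi)+(g,\varphi)\qquad\text{for all }\varphi\in H^1(\Omega)\text{ and a.e. }t.
$$

The map $(y_0,F,g)\mapsto y$ is bounded and linear. The usual product and chain rules hold in $W$, by density of $C^1([0,T];H^1)$: for $y,z\in W$ and $G\in C^1(\mathbb R)$ with $G'$ Lipschitz,

$$
\frac d{dt}(y,z)=\langle y_t,z\rangle+\langle z_t,y\rangle,\qquad \frac d{dt}\int_\Omega G(y)=\langle y_t,G'(y)\rangle,
$$

and the differentiated functions are absolutely continuous.

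**(B) The linear Stokes system** [15, Chapter III, §1]. For $v_0\in V$ and $g\in L^2(Q)^N$, there is a unique $v\in L^2(0,T;V\cap H^2)\cap H^1(0,T;L^2)$ with $v(0)=v_0$ and

$$
(v_t,\psi)+(\nabla v,\nabla\psi)=(g,\psi)\qquad\text{for all }\psi\in V\text{ and a.e. }t.
$$

It satisfies $\|v\|_{L^2(0,T;H^2)}\le C(\|v_0\|_{H^1}+\|g\|_Q)$. Since $N\le3$, this also bounds $v$ in $L^2(0,T;L^\infty)$.

**(C) The Aubin–Lions–Simon lemma** [16, Corollary 4]. Let $B_0\subset B\subset B_1$ be continuously embedded Banach spaces, the first embedding being compact, and let $1\le r<\infty$. A set bounded in $L^r(0,T;B_0)$, with time derivatives bounded in $L^1(0,T;B_1)$, is relatively compact in $L^r(0,T;B)$. In particular, $W$ embeds compactly in $L^2(Q)$.

**(D) Schauder's fixed point theorem.** A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its range is relatively compact.

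## 3. The fluid and the signal for a given density

**Lemma 1.** *Let $0\le m\in L^\infty(Q)$. Let $u=u[m]$ be the solution in* (B) *with initial value $u_0$ and force $m\nabla\phi$. There is a unique $c=c[m]\in H^1(Q)$ with $c(0)=c_0$, $c-c_0\in L^2(0,T;X)$ and*

$$
(c_t+u\cdot\nabla c,\zeta)+(\nabla c,\nabla\zeta)+(mc,\zeta)=0\qquad\text{for all }\zeta\in X\text{ and a.e. }t.\tag{3}
$$

*Moreover:*

(a) *$0\le c\le M$.*

(b) *If $\|m\|_Q\le R$, then $\|u\|_Q+\|\nabla c\|_Q+\|c_t+u\cdot\nabla c\|_Q\le C(R)$.*

(c) *For any two such densities $m$ and $\tilde m$,*

$$
\|u[m]-u[\tilde m]\|_{L^2(0,T;H^1)}+\|c[m]-c[\tilde m]\|_{L^2(0,T;H^1)}\le C\|m-\tilde m\|_Q.
$$

*Proof. Existence.* Put $a(t)=2+2\|u(t)\|_{L^\infty}^2$. By (B), $\int_0^Ta\le C(1+\|m\|_Q^2)$.

Take nested finite-dimensional spaces $X_j$ whose union is dense in $X$. Let $c^j(t)\in c_0+X_j$ solve (3) for all $\zeta\in X_j$, with $c^j(0)=c_0$. This is a linear system of ordinary differential equations with coefficients in $L^2(0,T)$. Choosing $\zeta=c^j_t$ and using Young's inequality gives

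$$
\|c^j_t\|^2+\frac d{dt}\|c^j\|_{H^1}^2\le\|c^j-u\cdot\nabla c^j-mc^j\|^2\le a\|c^j\|_{H^1}^2+2\|mc^j\|^2.\tag{4}
$$

Since $m$ is bounded, Gronwall's lemma bounds $(c^j)$ in $H^1(Q)$. A subsequence converges weakly in $H^1(Q)$ and strongly in $L^2(Q)$. By linearity its limit $c$ solves (3), with the required initial and boundary values. Applying Gronwall's lemma to (4) with the last term as a source, and letting $j\to\infty$, we also get

$$
\|c_t\|_Q^2+\|c\|_{L^\infty(0,T;H^1)}^2\le2e^{\int_0^Ta}\big(\|c_0\|_{H^1}^2+2\|mc\|_Q^2\big).\tag{5}
$$

*(a)* Let $c$ be any solution and put $w=c-\pi_M(c)$. Since $0\le c_0\le M$, we have $w(0)=0$ and $w(t)\in X$. Take $\zeta=w$ in (3). The transport term vanishes by (2), because $w\nabla c=\nabla(w^2/2)$. As $cw\ge0$,

$$
\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2=-(mc,w)\le0.
$$

Hence $w=0$.

*(b)* By (a), $\|mc\|_Q\le MR$. The claim follows from (5), (B) and

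$$
\|u\cdot\nabla c\|_Q\le\|u\|_{L^2(0,T;L^\infty)}\|c\|_{L^\infty(0,T;H^1)}.
$$

*(c) and uniqueness.* Let $(u,c)$ and $(\tilde u,\tilde c)$ be solutions for $m$ and $\tilde m$. The estimate for $u-\tilde u$ follows from (B). Subtract the two equations (3) and test with $z=c-\tilde c$. By (2),

$$
\frac12\frac d{dt}\|z\|^2+\|\nabla z\|^2+(\tilde mz,z)=\big(c(u-\tilde u),\nabla z\big)-\big(c(m-\tilde m),z\big).
$$

By (a) and Young's inequality,

$$
\frac d{dt}\|z\|^2+\|\nabla z\|^2\le\|z\|^2+M^2\big(\|u-\tilde u\|^2+\|m-\tilde m\|^2\big).
$$

Since $z(0)=0$, Gronwall's lemma proves (c). Taking $\tilde m=m$ proves uniqueness. ∎

## 4. Approximate solutions

For $k\ge k_0:=\max\{1,\|n_0\|_{L^\infty},\kappa/\mu\}$, put

$$
\chi_k(s)=s\,(1-s/k),\qquad 0\le s\le k.
$$

A *$k$-solution on $(0,T)$* is a function $n\in W$ with $0\le n\le k$ and $n(0)=n_0$ such that, with $u=u[n]$ and $c=c[n]$,

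$$
\langle n_t,\varphi\rangle+\big(\nabla n-\chi_k(n)\nabla c-nu,\nabla\varphi\big)=(f(n),\varphi)\qquad\text{for all }\varphi\in H^1(\Omega)\text{ and a.e. }t.\tag{6}
$$

**Lemma 2.** *For every $T>0$ and $k\ge k_0$ there is a $k$-solution on $(0,T)$.*

*Proof.* Let $K=\{m\in L^2(Q):0\le m\le k\}$. For $m\in K$, let $S(m)\in W$ be the solution in (A) with

$$
y_0=n_0,\qquad F=\chi_k(m)\nabla c[m]+m\,u[m],\qquad g=f(m).
$$

The map $m\mapsto(F,g)$ from $K$ to $L^2(Q)^{N+1}$ has bounded range by Lemma 1(b). It is continuous by Lemma 1(c) and dominated convergence. So $S:K\to W$ is continuous with bounded range. By (C), $\pi_k\circ S:K\to K$ is continuous with relatively compact range. By (D), there is $m\in K$ such that $n=S(m)$ satisfies $m=\pi_k(n)$.

It remains to show that $w=n-\pi_k(n)$ vanishes. Both $w$ and $\nabla w$ vanish a.e. on $\{0\le n\le k\}$, and elsewhere $m$ equals $0$ or $k$. Since $\chi_k(0)=\chi_k(k)=f(0)=0$ and $f(k)\le0$,

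$$
\chi_k(m)\nabla w=0,\qquad m\nabla w=k\nabla(n-k)_+,\qquad f(m)w\le0.
$$

Testing the equation for $n$ with $w$ and using (2) therefore gives

$$
\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2\le0.
$$

As $w(0)=0$, we get $w=0$. Thus $n=m$, and (6) holds. ∎

## 5. The free energy estimate

**Lemma 3.** *Let $n$ be a $k$-solution on $(0,T)$, and put $p=\nabla n/(1+\chi_k(n))$. Then*

$$
\|n\|_Q^2+\|p\|_Q^2+\iint_Qn^2\log(1+n)\le C,
$$

*with $C$ independent of $k$.*

*Proof.* Taking $\varphi=1$ in (6) and using $n\ge0$ gives

$$
\mu\|n\|_Q^2\le\int_\Omega n_0+\kappa|Q|^{1/2}\|n\|_Q.
$$

So $\|n\|_Q\le C$, and Lemma 1(b) yields

$$
\|n\|_Q+\|\nabla c\|_Q+\|c_t+u\cdot\nabla c\|_Q\le C.\tag{7}
$$

Define $G$ on $[0,k]$ by $G''=1/(1+\chi_k)$ and $G(0)=G'(0)=0$. Since $0\le\chi_k(s)\le s$, we have $\log(1+s)\le G'(s)\le s$. Put

$$
E(t)=\int_\Omega\big(G(n)+n(M-c)\big),\qquad \xi=G'(n)+M-c.
$$

By Lemma 1(a),

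$$
E\ge0,\qquad E(0)\le\int_\Omega\big(\tfrac12n_0^2+Mn_0\big),\qquad\log(1+n)\le\xi\le n+M.
$$

The product and chain rules in (A) give $E'=\langle n_t,\xi\rangle-(n,c_t)$. Also $(nu,\nabla G'(n))=0$ by (2), because $n\nabla G'(n)=\nabla\big(nG'(n)-G(n)\big)$. Taking $\varphi=\xi$ in (6) therefore gives

$$
E'+\big(\nabla n-\chi_k(n)\nabla c,\nabla\xi\big)=(f(n),\xi)-(n,c_t+u\cdot\nabla c).\tag{8}
$$

We have $\nabla\xi=p-\nabla c$ and $\nabla n-\chi_k(n)\nabla c=p+\chi_k(n)\nabla\xi$. Hence, pointwise,

$$
\big(\nabla n-\chi_k(n)\nabla c\big)\cdot\nabla\xi\ge\tfrac12|p|^2-\tfrac12|\nabla c|^2+\chi_k(n)|\nabla\xi|^2.
$$

The bounds on $\xi$ give

$$
f(n)\xi\le\kappa n(n+M)-\mu n^2\log(1+n).
$$

Integrating (8) over $(0,T)$, we obtain

$$
\begin{aligned}
&\tfrac12\|p\|_Q^2+\iint_Q\chi_k(n)|\nabla\xi|^2+\mu\iint_Qn^2\log(1+n)\\
&\qquad\le E(0)+\tfrac12\|\nabla c\|_Q^2+\kappa\iint_Qn(n+M)+\|n\|_Q\,\|c_t+u\cdot\nabla c\|_Q.
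\end{aligned}
\tag{9}
$$

The right side is bounded by (7). ∎

## 6. Proof of the theorem

For each integer $k\ge k_0$, let $n_k$ be a $k$-solution on $(0,k)$, with associated functions $u_k$, $c_k$ and $p_k$. Its restriction to $(0,T)$, for $T\le k$, is again a $k$-solution. Fix $T$ and consider $k\ge T$.

**Compactness of the densities.** By Lemmas 3 and 1(b), the sequences $n_k$, $\chi_k(n_k)$, $p_k$, $\nabla c_k$ and $u_k$ are bounded in $L^2(Q)$. Hence

$$
\nabla n_k=(1+\chi_k(n_k))p_k,\qquad\chi_k(n_k)\nabla c_k,\qquad n_ku_k,\qquad f(n_k)
$$

are bounded in $L^1(Q)$. So $(n_k)$ is bounded in $L^1(0,T;W^{1,1})$. By (6) and the embedding $H^3(\Omega)\subset W^{1,\infty}(\Omega)$, the sequence $(\partial_tn_k)$ is bounded in $L^1(0,T;(H^3)')$. By (C), $(n_k)$ is relatively compact in $L^1(Q)$.

A diagonal argument over $T\in\mathbb N$ gives a subsequence, independent of $T$, along which $n_k\to n\ge0$ a.e. in $\Omega\times(0,\infty)$. Then also $\chi_k(n_k)=n_k-n_k^2/k\to n$ a.e.

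**Strong convergence.** By Lemma 3, for every $L>0$,

$$
\iint_{Q\cap\{n_k>L\}}n_k^2\le\frac C{\log(1+L)}.
$$

So $(n_k^2)$ is uniformly integrable on $Q$. Since $0\le\chi_k(n_k)\le n_k$, Vitali's theorem gives

$$
n_k\to n\quad\text{and}\quad\chi_k(n_k)\to n\qquad\text{in }L^2(Q).
$$

By Lemma 1(c), $(u_k)$ and $(c_k)$ are then Cauchy sequences in $L^2(0,T;H^1)$ for every $T$. Their limits $u$ and $c$ are defined on $\Omega\times(0,\infty)$. They satisfy $u\in L^2(0,T;V)$, $c-c_*\in L^2(0,T;X)$ and $0\le c\le M$.

Products of sequences converging in $L^2(Q)$ converge in $L^1(Q)$. Therefore, in $L^1(Q)$,

$$
\chi_k(n_k)\nabla c_k\to n\nabla c,\quad n_ku_k\to nu,\quad f(n_k)\to f(n),\quad c_ku_k\to cu,\quad n_kc_k\to nc.
$$

Since $0\le c_k\le M$, the last two limits also hold in $L^2(Q)$.

**The gradient of $n$.** For fixed $T$, pass to a further subsequence with $p_k\rightharpoonup p$ in $L^2(Q)$. Then

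$$
\nabla n_k=(1+\chi_k(n_k))p_k\rightharpoonup(1+n)p\qquad\text{in }L^1(Q).
$$

Thus $\nabla n=(1+n)p$, and $n\in L^1(0,T;W^{1,1})$.

**The equations.** Given test functions as in the theorem, choose $T$ beyond their supports. Insert them in (6), (3) and (B), integrate by parts in time, and use (2) in the signal equation. This shows that $(n_k,c_k,u_k)$ satisfies (1), with $\chi_k(n_k)\nabla c_k$ in place of $n\nabla c$. The convergences above let us pass to the limit in every term. This proves (1). ∎

## 7. Two complements

Neither of the following is needed for the theorem.

**Mixed boundary conditions.** Let $\Gamma\subset\partial\Omega$ be measurable. The theorem remains true with

$$
X=\{v\in H^1(\Omega):v=0\text{ a.e. on }\Gamma\}.
$$

This is the weak form of the conditions $c=c_*$ on $\Gamma$ and $\partial_\nu c=0$ on $\partial\Omega\setminus\Gamma$. Indeed, the proof used only two properties of $X$: it is a closed subspace of $H^1(\Omega)$, and $c-\pi_M(c)\in X$ whenever $c-c_0\in X$. Both hold for this choice.

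The $H^2$ estimate used in [1] is not available for mixed conditions in general. For example, $r^{1/2}\sin(\theta/2)$ is harmonic in the upper half-disc. It vanishes on one half of the diameter and has zero normal derivative on the other. It is not in $H^2$, and its gradient is not in $L^4$.

**Further integrability.** The solutions constructed in [1, Proposition 6.1] also satisfy $\nabla c\in L^4(Q)$ and $\nabla n\in L^{4/3}(Q)$. So do ours when $X=H_0^1(\Omega)$ and $c_*\in C^2(\overline\Omega)$.

By (7), $\Delta c_k=\partial_tc_k+u_k\cdot\nabla c_k+n_kc_k$ is bounded in $L^2(Q)$. Elliptic regularity and the Gagliardo–Nirenberg inequality $\|\nabla v\|_{L^4}^4\le C\|v\|_{L^\infty}^2\|v\|_{H^2}^2$ then bound $\nabla c_k$ in $L^4(Q)$. With $\xi_k$ as in Lemma 3, estimate (9) and Hölder's inequality bound

$$
\nabla n_k=p_k+\chi_k(n_k)^{1/2}\big(\chi_k(n_k)^{1/2}\nabla\xi_k\big)+\chi_k(n_k)\nabla c_k
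$$

in $L^{4/3}(Q)$. Both bounds pass to the limit.
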